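\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf Global Nambu Surfaces for Every Flow in $\R^{3}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Axenides and Floratos wrote the Lorenz and R\"ossler systems as the sum of a
Nambu flow $\nabla H_1\times\nabla H_2$ and a gradient $\nabla D$. For a general
system this decomposition has been known only locally. We prove that it exists
globally for every smooth vector field on $\R^3$, with no condition on its
dynamics or on its growth at infinity. The three scalars are single valued, they
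form a global coordinate system, and they are real analytic if the field is. For a
polynomial flow $D$ can be taken to be a polynomial. The general case rests on a
new property of the Laplace equation in $\R^3$, which fails in $\R^2$: the length
of the gradient of an entire harmonic function can exceed any prescribed
continuous function at every point.
\end{abstract}

\section{Introduction}

Three coupled first order equations suffice to produce chaos, as the strange
attractors of Lorenz \cite{Lor} and R\"ossler \cite{Ross} show. Such systems fall
outside Hamiltonian mechanics for two reasons. Their phase space has odd
dimension, and its volume is not conserved.

Nambu mechanics \cite{Nam} removes the first difficulty. It was applied to the
conservative part of the Lorenz equations by N\'evir and Blender \cite{NB}.
Axenides and Floratos \cite{AF,Ax} dealt with the second difficulty by adding a
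gradient, so that the flow $\dot{\mathbf x}=v(\mathbf x)$ is specified by two
\emph{Nambu Hamiltonians} and a \emph{dissipation function}:
\begin{equation}\label{dec}
v \;=\; \nabla H_1\times\nabla H_2+\nabla D .
\end{equation}
They found the three scalars for the Lorenz and R\"ossler systems, and they
proposed the resulting families of intersecting surfaces as a general framework
for strange attractors.

Since then the Lorenz surfaces have been classified \cite{Rou} and further models
have been treated one by one \cite{KMS3,KU}. The strongest general statement known
to us is the local existence proposition of Katagiri, Matsuoka and Sugamoto
\cite{KMS1,KMS2}. It combines the theorems of Helmholtz and Darboux, and it applies
near a point where the solenoidal part of $v$ does not vanish. These authors leave
global existence open, and they count chaos among the possible obstacles
\cite{KMS2}. They also point out that a harmonic function may be added to $D$, but
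that this does not by itself guarantee global single valued Hamiltonians
\cite{KMS3}.

We show here that in $\R^3$ there is no obstacle. For every smooth $v$ the
harmonic function can be chosen so that (\ref{dec}) holds on the whole phase space.

In sect.~2 we compare the decomposition problem in $\R^2$ and $\R^3$ and state the
result. We reduce it to the construction of harmonic functions with a large
gradient everywhere.

In sect.~3 we treat all polynomial flows, including those of Lorenz and R\"ossler,
by means of explicit harmonic polynomials.

In sect.~4 we derive a sign rule for spherical harmonics whose degrees are in
arithmetic progression. In sect.~5 we use it to treat flows of arbitrary growth.
The last section contains conclusions and open problems.

\section{Flow Decomposition and its Harmonic Freedom: $\R^2$ versus $\R^3$}

The divergence of (\ref{dec}) is the Poisson equation
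\begin{equation}\label{poi}
\Delta D=\nabla\cdot v .
\end{equation}
It always has a global smooth solution. To see this, write the source as a sum of
smooth pieces supported in the shells $k-1\le|\mathbf x|\le k+1$. For $k\ge3$,
subtract from the potential of the $k$-th piece a harmonic polynomial which
approximates it within $2^{-k}$ on $|\mathbf x|\le k/2$, and sum over $k$. By
elliptic regularity the solution is smooth, and it is real analytic if $v$ is. It
is unique up to an entire harmonic function.

In $\R^2$ nothing more is needed. For any solution of (\ref{poi}) the remainder
$v-\nabla D$ is divergence free, so it is Hamiltonian by the Poincar\'e lemma.

In $\R^3$ the choice of solution matters. At a zero of
$X=\nabla H_1\times\nabla H_2$ the Jacobian matrix of $X$ is singular. Indeed, if
both gradients vanish there then $X$ vanishes to second order. If
$\nabla H_i\neq0$, differentiation of $X\cdot\nabla H_i=0$ shows that $\nabla H_i$
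is orthogonal to the range of the matrix. This kind of obstruction is familiar
for Clebsch potentials \cite{GH}. Let now $v$ be the curl of a compactly supported
field equal to $(yz,-xz,0)$ near the origin, so that $v=(x,y,-2z)$ there. The
solution of (\ref{poi}) which decays at infinity is $D=0$, and for this choice no
Hamiltonians exist, even locally. Our main result is that a good choice can always
be made.

\begin{theorem}\label{main}
For every smooth vector field $v$ on $\R^3$ there are smooth functions
$H_1,H_2,D$ on $\R^3$ which satisfy (\ref{dec}). They can be chosen so that
$(H_1,H_2,D)$ is a diffeomorphism of $\R^3$ onto $U\times\R$, with $U\subset\R^2$
open, and so that they are real analytic if $v$ is.
\end{theorem}

In particular each of the three families of level surfaces foliates phase space.
Two Nambu surfaces $H_1=c_1$, $H_2=c_2$ which meet do so transversally, along
exactly one orbit of the non-dissipative part. The good choices of $D$ are provided
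by the following criterion, a global form of the flow box construction.

\begin{lemma}\label{steep}
If a solution of (\ref{poi}) satisfies $|\nabla D|\ge 2|v|+1$ on $\R^3$, then the
conclusions of Theorem \ref{main} hold with this $D$.
\end{lemma}

\begin{proof}
The field $X=v-\nabla D$ is divergence free and satisfies
\[
X\cdot\nabla D\le-\tfrac12|\nabla D|^2,\qquad |X|\le\tfrac32|\nabla D| .
\]
Hence $Y=X/(X\cdot\nabla D)$ has length at most $3$, and its flow $\Phi_t$ exists
for all times. Moreover $D\circ\Phi_t=D+t$. Let $\Sigma$ be the regular surface
$D=0$, and put ${\rm pr}(\mathbf x)=\Phi_{-D(\mathbf x)}(\mathbf x)$. Then
$({\rm pr},D)$ is a diffeomorphism of $\R^3$ onto $\Sigma\times\R$. So $\Sigma$ is
contractible, and by the uniformization theorem it has global coordinates
$(\xi_1,\xi_2)$ ranging over $\R^2$.

The two-form $\Omega=i_X(dx\wedge dy\wedge dz)$ is closed and $i_Y\Omega=0$. It is
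therefore invariant under $\Phi_t$, and it is the pull-back by ${\rm pr}$ of its
restriction to $\Sigma$. This restriction is $g\,d\xi_1\wedge d\xi_2$, where $g$ has
no zeros because $X$ is transverse to $\Sigma$. Set
\begin{equation}\label{ham}
H_1=\Big(\int_0^{\xi_1}g(\xi,\xi_2)\,d\xi\Big)\circ{\rm pr},\qquad
H_2=\xi_2\circ{\rm pr}.
\end{equation}
Then $\Omega=dH_1\wedge dH_2$, which says that $X=\nabla H_1\times\nabla H_2$. On
$\Sigma$ the function $H_1$ is strictly monotone in $\xi_1$, so $(H_1,H_2)$ maps
$\Sigma$ diffeomorphically onto an open set $U$. If $v$ is analytic, then so are
$D$, $\Phi$, $\Sigma$ and the uniformizing coordinates of its induced metric.
Hence $H_1$ and $H_2$ can be taken analytic too.
\end{proof}

It remains to make $\nabla D$ large everywhere. This is achieved by our second
result.

\begin{theorem}\label{harm}
For every continuous function $M$ on $\R^3$ there is a harmonic function $h$ on
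$\R^3$ such that $|\nabla h|>M$ at every point.
\end{theorem}

Theorem \ref{main} follows at once. Take any solution $D_0$ of (\ref{poi}), put
$M=|\nabla D_0|+2|v|+1$, and apply Lemma \ref{steep} to $D=D_0+h$.

Theorem \ref{harm} is false in $\R^2$. There $h_x-ih_y$ is an entire holomorphic
function, so $|\nabla h|\ge1$ forces $h$ to be affine. That harmonic gradients in
$\R^3$ are less rigid than holomorphic functions is known from the work of Wolff
on their boundary values \cite{Wol}.

\section{The Lorenz, R\"ossler and General Polynomial Flows from Harmonic
Polynomials}

For fields of polynomial growth the harmonic function can be written down. Let
$r=|\mathbf x|$ and $r_\perp^2=x^2+y^2$, and consider first the harmonic cubic
\begin{equation}
h_*=\tfrac12(x^3-3xy^2)+\tfrac13z^3-\tfrac12z(x^2+y^2)+z .
\end{equation}
Its vertical derivative is $1+z^2-\frac12r_\perp^2$, and its horizontal gradient
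has length at least $\frac32r_\perp^2-|z|r_\perp$. Adding the two we find
$\sqrt2\,|\nabla h_*|\ge1+\frac12r^2$. For the Lorenz and R\"ossler fields
\[
v_L=\big(\sigma(y-x),\;x(\rho-z)-y,\;xy-bz\big),\qquad
v_R=\big(-y-z,\;x+ay,\;b+z(x-c)\big),
\]
Lemma \ref{steep} therefore applies, with a sufficiently large constant $\lambda$, to
\[
D_L=-\tfrac12(\sigma x^2+y^2+bz^2)+\lambda h_*,\qquad
D_R=\tfrac12\big(ay^2+(x-c)z^2\big)+\lambda h_* .
\]
The same cubic serves for every quadratic system.

For higher degrees let $n\ge3$ be odd, let $P_n$ be the Legendre polynomial, and put
\begin{equation}
h_n=\re(x+iy)^n+\epsilon\,\big(r^nP_n(z/r)+z\big).
\end{equation}
The leading part is a sectoral harmonic perturbed by a zonal one, the device by
which Stern and Lewy obtained spherical harmonics with two nodal domains
\cite{Lew,BH}. We have
$\partial_zh_n=\epsilon\,(1+nr^{n-1}P_{n-1}(z/r))$ and $P_{n-1}(\pm1)=1$. Hence
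$\partial_zh_n\ge\epsilon(1+r^{n-1})$ in a double cone $r_\perp\le c_0r$ which does
not depend on $\epsilon>0$, and $\partial_zh_n\ge\epsilon/2$ near the origin.
Outside the cone the horizontal gradient has length at least
$(nc_0^{n-1}-C_n\epsilon)r^{n-1}$. For small $\epsilon$ it follows that
\begin{equation}
|\nabla h_n|\ge c_n(1+r^{n-1})\quad\mbox{on }\R^3,\qquad c_n>0 .
\end{equation}
If $v$ is a polynomial of degree at most $n-1$, then (\ref{poi}) has a polynomial
solution $D_0$ of degree at most $n$, and Lemma \ref{steep} applies to
$D_0+\lambda h_n$ for large $\lambda$. Thus \emph{every polynomial flow of degree
$k\ge1$ has a global decomposition (\ref{dec}) with real analytic Hamiltonians and
a polynomial dissipation function of degree at most $k+2$.}

Particular systems may admit simpler choices. The helicoidal Hamiltonian given in
\cite{AF,Ax} for the R\"ossler system is multivalued. The ansatz $H_2=z$, used for
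other models in \cite{KMS3}, gives instead the polynomial solution
\[
H_1=-y^2-yz-\tfrac12yz^2,\qquad H_2=z,\qquad
D=\tfrac12\big(ay^2+(x-c)z^2\big)+xy+bz ,
\]
as one checks by differentiation.

\section{A Sign Rule for Chains of Spherical Harmonics}

For arbitrary growth we must add infinitely many harmonic polynomials. The
difficulty is that zeros of the gradient tend to appear wherever one term
overtakes another. In this section we prepare the two tools which prevent this.
From now on $C$ and $c$ denote positive absolute constants.

We use the polar angle $\theta$, the azimuth $\varphi$, and the variables
$s=\log r$ and $t=\cos\theta$. For $l\ge1$ let $p_l(t)=P_l'(t)/P_l'(1)$. This is a
Gegenbauer polynomial of degree $l-1$ and parity $(-1)^{l-1}$, with $l-1$ simple
zeros in $(-1,1)$. We need the following classical facts \cite{Sze}. With
${\cal L}=(1-t^2)\partial_t^2-4t\partial_t$,
\begin{equation}\label{geg}
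{\cal L}p_l=-(l^2+l-2)p_l,\qquad
\int_{-1}^1(1-t^2)p_lp_k\,dt=\frac{8\,\delta_{lk}}{l(l+1)(2l+1)} ,
\end{equation}
and on $[-1,1]$ one has $|p_l|\le1$ and $|p_l'|\le p_l'(1)=(l^2+l-2)/4$.

By an \emph{amplitude} of degree at most $L$ we mean a sum
\begin{equation}
A(s,\theta)=\sum_{1\le l\le L}c_l\,e^{ls}p_l(\cos\theta),\qquad c_l\in\mathbb C .
\end{equation}
It defines the harmonic polynomial $h_A=\sin\theta\,\re(e^{-i\varphi}A)$, which
vanishes at the origin. We introduce the pointwise quantities
\[
\|A\|=|A|+|A_s|+|A_\theta|,\qquad \Gamma_A=\re(\bar AA_s)=\tfrac12\partial_s|A|^2 .
\]
The first tool says that $h_A$ has no critical points as long as $|A|$ grows
outwards.

\begin{lemma}\label{grad}
One has $r|\nabla h_A|\le\|A\|$. At every point where $\Gamma_A>0$,
\[
r|\nabla h_A|\;\ge\;\frac{\min(\Gamma_A,|A|^2)}{8\|A\|}.
\]
\end{lemma}

\begin{proof}
The azimuthal, radial and polar components of $r\nabla h_A$ are
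\[
\im(e^{-i\varphi}A),\qquad \sin\theta\,\re(e^{-i\varphi}A_s),\qquad
\cos\theta\,\re(e^{-i\varphi}A)+\sin\theta\,\re(e^{-i\varphi}A_\theta).
\]
This gives the upper bound. For the lower bound put
$e^{-i\varphi}A=|A|e^{i\xi}$, $\Lambda=\|A\|/|A|\ge1$ and
$g=\min(1,\Gamma_A/|A|^2)$. We need a component of size at least $g|A|/(8\Lambda)$.
If $|\sin\xi|\ge g/(4\Lambda)$, the azimuthal one will do. Otherwise
$|\cos\xi|>3/4$, and the radial one has size at least
$\sin\theta\,|A|(\frac34g-\frac14g)$. This suffices if
$\sin\theta\ge1/(4\Lambda)$. In the remaining case $|\cos\theta|>3/4$, and the polar
component has size at least $(\frac9{16}-\frac14)|A|$.
\end{proof}

For the second tool we describe $p_l$ by its Pr\"ufer angle. Put $\nu=l+\frac12$.
The bound on $p_l'$ gives
\begin{equation}\label{pole}
p_l\ge\tfrac12,\qquad|\partial_\theta p_l|\le\nu/2\qquad\mbox{for }\nu\theta\le2 .
\end{equation}
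The function $w=(\sin\theta)^{3/2}p_l(\cos\theta)$ solves $w''+(\nu^2-V)w=0$ with
$V=3/(4\sin^2\theta)$. Write $w=R\sin\psi$ and $w'=\nu R\cos\psi$, with $R>0$ and
$\psi\sim2\nu\theta/3$ as $\theta\to0$. Then
\begin{equation}\label{pru}
\psi'=\nu-\frac V\nu\sin^2\psi,\qquad(\log R)'=\frac V\nu\sin\psi\cos\psi .
\end{equation}
The angle crosses multiples of $\pi$ only upwards, so $0\le\psi\le\nu\theta$. The
number of zeros of $p_l$ and its parity give $\psi(\pi/2)=l\pi/2$. Hence for
$0<\theta\le\pi/2$
\begin{equation}\label{phase}
\psi=\nu\theta-\frac\pi4+\delta,\qquad
\delta=\int_\theta^{\pi/2}\frac V\nu\sin^2\psi\,d\theta',\qquad
0\le\delta\le\min\Big(\frac\pi4,\frac3{4\nu\theta}\Big).
\end{equation}
By (\ref{pole}), $R$ is comparable to $\nu^{-3/2}$ at $\theta=1/\nu$. Since
$\int_{1/\nu}^{\pi/2}V/\nu\le3/4$, the second equation in (\ref{pru}) gives
\begin{equation}\label{R}
c\,\nu^{-3/2}\le R\le C\nu^{-3/2}\qquad\mbox{for }1/\nu\le\theta\le\pi/2 .
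\end{equation}
Together with (\ref{pole}) and parity this implies, for all $\theta$,
\begin{equation}\label{size}
|p_l|+l^{-1}|\partial_\theta p_l|\le C(1+l\sin\theta)^{-3/2}.
\end{equation}

Fix now an even integer $K\ge50$ and define the chain
\begin{equation}\label{chain}
l_j=jK-1,\qquad q_0=1,\qquad q_j=-K^{3/2}p_{l_j}\ \ (j\ge1),\qquad
\omega=(\sin\theta+1/K)^{-3/2}.
\end{equation}
We have $\frac12\le\omega\le K^{3/2}$, and $|q_j|\le C\omega$ for $j\ge1$ by
(\ref{size}). Although the degrees advance in steps of $K$, the chain behaves like
a Sturm sequence: near a zero of one member, its two neighbours have opposite signs.

\begin{lemma}\label{sign}
Let $J$ be an integer larger than a suitable absolute constant, $\eta=J^{-3}$ and
$1\le j\le J-1$. At every point where $|q_j|\le\eta\omega$ one has
$q_{j-1}q_{j+1}<0$ and $|q_{j+1}|\ge\eta\omega$. If $j\ge2$, then also
$|q_{j-1}|\ge\eta\omega$ there.
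\end{lemma}

\begin{proof}
All the $q_j$ are even in $t$, so we may take $\theta\le\pi/2$. Let
$\nu_j,\psi_j,\delta_j$ refer to $l=l_j$, and note that $\nu_j\ge0.99jK$. With
$\tau=K\theta$ and $\beta=\frac\pi4+\frac\theta2\in[\frac\pi4,\frac\pi2]$,
rel.~(\ref{phase}) reads
\[
\psi_j=j\tau-\beta+\delta_j,\qquad
0\le\delta_j\le\min\Big(\frac\pi4,\frac{0.76}{j\tau}\Big).
\]
Suppose that $|q_j|\le\eta\omega$. Then $\nu_j\theta>2$ by (\ref{pole}), so
$\psi_j>1$. By (\ref{R}), $|\sin\psi_j|\le Cj^{3/2}\eta\le CJ^{-3/2}$. Thus
$\psi_j=k\pi+\zeta$ with an integer $k\ge1$ and $|\zeta|\le0.01/j$, that is,
\begin{equation}\label{zero}
j\tau=k\pi+\beta-\delta_j+\zeta>3 .
\end{equation}

If $j=1$, then $\delta_1\le0.26$ and $\delta_2\le0.13$. Hence
$\psi_2-2k\pi=\beta-2\delta_1+\delta_2+2\zeta$ lies in $[0.24,1.73]$. So
$\sin\psi_2\ge0.2$, and in particular $q_0q_2<0$.

If $j\ge2$, write $k=nj+k'$ with $0\le k'\le j-1$, and put
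\[
f_+=\psi_{j+1}-\psi_j=\tau+\delta_{j+1}-\delta_j,\qquad
f_-=\psi_j-\psi_{j-1}=\tau+\delta_j-\delta_{j-1}.
\]
We claim that
\begin{equation}\label{window}
n\pi+0.1/j\;\le\;f_\pm\;\le\;(n+1)\pi-0.1/j .
\end{equation}
For $\tau\le\pi/2$ the upper bound follows from $f_\pm\le3\pi/4$. For $\tau>\pi/2$
it follows from $\delta_j,\delta_{j+1}\le0.49/j$ and from
$\tau\le(n+1)\pi-1.56/j$, which is a consequence of (\ref{zero}).

For the lower bound let first $n\ge1$. Then $\tau>3$, so $\delta_j\le0.13$ and
$\delta_j,\delta_{j-1}\le0.51/j$. By (\ref{zero}),
\[
f_\pm-n\pi\ge(0.78-0.13-0.01-0.51)/j>0.1/j .
\]
Let now $n=0$. Consider, as a function of $\theta$, the difference
$f=\tilde\psi-\psi$ of two consecutive angles of the chain, with parameters
$\tilde\nu=\nu+K$ and $\nu\ge0.99K$. From (\ref{pru}) and
$V\le3\pi^2/(16\theta^2)$ we get
\[
f'\ge K-\frac V\nu\sin(\tilde\psi+\psi)\sin f
\ge K-\frac V\nu(\tilde\nu+\nu)\,\theta\,|f|\ge K-5.6\,\frac{|f|}\theta .
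\]
Near $\theta=0$ we have $f\sim2K\theta/3$. At a first point where $f=K\theta/7$
the inequality would give $f'>K/7$, which is impossible. Therefore
$f_\pm>\tau/7>3/(7j)$, and (\ref{window}) is proved.

Since $\psi_{j\pm1}=k\pi+\zeta\pm f_\pm$, rel.~(\ref{window}) shows that
$\sin\psi_{j+1}$ and $\sin\psi_{j-1}$ have opposite signs and modulus at least
$c/j$.

Finally, (\ref{zero}) gives $\nu_{j+1}\theta>1$, and also $\nu_{j-1}\theta>1$ if
$j\ge2$. So (\ref{R}) applies to these neighbours. It bounds their moduli from
below by $cj^{-5/2}(\sin\theta)^{-3/2}\ge\eta\omega$.
\end{proof}

\section{The General Flow from a Harmonic Function of Arbitrary Steepness}

We now prove Theorem \ref{harm}. The basic step raises the degree of an amplitude
within a thin spherical shell, while $|A|$ keeps growing outwards. We add a rapid
oscillation perpendicular to $A$ in the complex plane, then a faster one
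perpendicular to the first, and so on along the chain (\ref{chain}). On the way we
gradually untwist the phase of $A$, so that the last two terms are pure spherical
harmonics and control all larger radii. The use of perpendicular oscillations goes
back to Nash \cite{Nash}. A related flexibility of harmonic maps into the plane is
seen in Bo\v zin's proper harmonic map of the disc \cite{Boz}.

Let $m$ be an absolute constant, to be fixed below. For real $N\geq 2$ we call an
amplitude \emph{$N$-regular at $s_0$} if its degree is at most $N$ and
\begin{equation}
N^m\le|A|\le N^{m+1},\qquad\Gamma_A\ge N^{2m}\qquad\mbox{on the sphere }s=s_0 .
\end{equation}

\begin{proposition}
There are absolute constants $m\ge1$ and $N_*\ge2$ with the following property.
If $A$ is $N$-regular at $s_0$ and $N\ge N_*$, there is an amplitude $B$ such that
\begin{itemize}
\item[(i)] $r|\nabla h_B|\le e^{s-s_0}/N$ for $s\le s_0$;
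\item[(ii)] $r|\nabla h_{A+B}|\ge N$ for $s\ge s_0$;
\item[(iii)] for each $s\ge s_0+1/N$ there is $N'\ge2N$ such that $A+B$ is
$N'$-regular at $s$.
\end{itemize}
\end{proposition}

\begin{proof}
We translate $s_0$ to $0$ and divide all amplitudes by $N^m$. Then $\alpha=A|_{s=0}$
is a polynomial in $t$ of degree at most $N-1$ with $1\le|\alpha|\le N$, and
$\Gamma_A\ge1$ at $s=0$. We set
\[
J=\lceil N^2\rceil,\qquad\eta=J^{-3},\qquad\epsilon=N^{-21},\qquad
d=\lceil N^5\rceil,\qquad s_*=N^4/K ,
\]
where $K$ is the least even integer not below $N^\kappa$. The constants are chosen
in the following order: first $\kappa\ge10$, then $m=5\kappa+2$, and then $N_*$.
The letter $\Pi$ stands for a bound of the form $N^C$, where $C$ may change from
place to place but \emph{does not depend on $\kappa$}. By (\ref{geg}) the
coefficients of $A$ are bounded by $\Pi$, so
\begin{equation}\label{old}
\|A\|+|A_{ss}|\le\Pi e^{Ns}\qquad(s\ge0).
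\end{equation}

\medskip\noindent\emph{Construction of $B$.}
Let $\chi(t)$ be a continuous argument of $\alpha$ on $[-1,1]$ with
$|\chi(-1)|\le\pi$. The argument of each linear factor of $\alpha$ varies by less
than $\pi$, so $|\chi|\le\pi N$. We use two standard results on $[-1,1]$ \cite{DL}.
Markov's inequality, $\max|p'|\le(\deg p)^2\max|p|$, gives $|\chi'|\le N^3$.
Jackson's theorem states that a $C^1$ function $f$ is approximated within
$C\max|f'|/d$ by a polynomial of degree at most $d$. For $2\le j\le J-2$ it gives
polynomials $\alpha_j$ of degree at most $d$ with
\[
\Big|\alpha_j-\exp\Big(i\,\frac{J-1-j}{J-2}\,\chi\Big)\Big|\le\frac1N .
\]
Put also $\alpha_0=\alpha_1=\alpha$ and $\alpha_{J-1}=\alpha_J=1$. Then on $[-1,1]$
\begin{equation}\label{env}
\tfrac12\le|\alpha_j|\le N,\qquad|\arg(\alpha_{j+1}/\alpha_j)|\le C/N .
\end{equation}
For $1\le j\le J$ the orthogonality relations (\ref{geg}) give an expansion
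\begin{equation}\label{band}
\alpha_j\,p_{l_j}=\sum_{|k|\le d}\gamma_{jk}\,p_{l_j+k},\qquad|\gamma_{jk}|\le CN .
\end{equation}
Here we used that $d\le K/8$, so that the polynomials $p_{l_j+k}$ have comparable
norms. For $0\le j\le J$ define the weights
\begin{equation}\label{u}
u_j=\epsilon^{j(j-1)/2}\,e^{\,l_js-jN},\qquad\mbox{so that}\qquad
u_0=e^{-s},\quad\frac{u_j}{u_{j-1}}=\epsilon^{j-1}e^{Ks-N}.
\end{equation}
The required amplitude is
\begin{equation}
B=\sum_{j=1}^JT_j,\qquad
T_j=-i^j\,u_j\,K^{3/2}\sum_{|k|\le d}\gamma_{jk}\,e^{ks}p_{l_j+k}.
\end{equation}
Its degree is at most $JK+d$, and by (\ref{size})
\begin{equation}\label{T}
\|T_j\|\le\Pi K^{5/2}e^{d|s|}u_j .
\end{equation}

\medskip\noindent\emph{The inner region $s\le0$.}
Here $e^{d|s|}u_j\le e^{s-N}$ for $j\ge1$. Hence $N^m\|B\|\le e^s/N$ for large $N$,
and Lemma \ref{grad} gives (i).

\medskip\noindent\emph{The shell $0\le s\le s_*$: the main term.}
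Put $Z_j=i^ju_j\alpha_jq_j$ for $0\le j\le J$, and $B^0=\sum_{j\ge1}Z_j$. We shall
approximate $A$ by $Z_0$ and $B$ by $B^0$. Let $\lambda_0=0$ and $\lambda_j=l_j$ for
$j\ge1$. Then $B^0_s=\sum\lambda_jZ_j$, and
\begin{equation}\label{G0}
\Gamma^0:=\re\big[(\overline{Z_0+B^0})\,B^0_s\big]
=S+\sum_{0\le j<k\le J}(\lambda_j+\lambda_k)\re(\bar Z_jZ_k),\qquad
S=\sum_{j=1}^J\lambda_j|Z_j|^2 .
\end{equation}
Let $\omega_1=\omega$ and $\omega_j=\omega^2$ for $j\ge2$, and define
\[
G_j=\tfrac18\,\epsilon\,\eta^2\lambda_j\,\omega_j\,u_j^2,\qquad G=\sum_{j=1}^{J-1}G_j .
\]
We claim that
\begin{equation}\label{pos}
\Gamma^0\ge\tfrac12(S+G).
\end{equation}
To prove this we sort the pairs in (\ref{G0}) by the difference of their indices.

\emph{Difference one.} The pair $(0,1)$ contributes zero, because
$\alpha_0=\alpha_1$. For $j\ge1$ we have $\lambda_{j+1}\le3\lambda_j$, and
(\ref{env}) gives $|\re(\bar Z_jZ_{j+1})|\le(C/N)|Z_j||Z_{j+1}|$. These pairs
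together contribute at least $-S/4$.

\emph{Difference two.} Since $u_{j-1}u_{j+1}=\epsilon u_j^2$, the pair
$(j-1,j+1)$ contributes
\[
I_j=-(\lambda_{j-1}+\lambda_{j+1})\,\epsilon\,u_j^2\,q_{j-1}q_{j+1}
\re(\bar\alpha_{j-1}\alpha_{j+1}),\qquad1\le j\le J-1 .
\]
Here $\lambda_j\le\lambda_{j-1}+\lambda_{j+1}\le3\lambda_j$ and
$\frac18\le\re(\bar\alpha_{j-1}\alpha_{j+1})\le N^2$. Where $|q_j|\le\eta\omega$,
Lemma \ref{sign} gives $I_j\ge G_j$. Elsewhere
\[
\tfrac14\lambda_j|Z_j|^2\ge\tfrac1{16}\eta^2\lambda_j\omega^2u_j^2,\qquad
|I_j|+G_j\le C\epsilon N^2\lambda_j\omega^2u_j^2 ,
\]
and $\epsilon N^2=N^{-19}$ is much smaller than $\eta^2\approx N^{-12}$. In both
cases $\frac14\lambda_j|Z_j|^2+I_j\ge G_j$. These pairs together contribute at least
$G-S/4$.

\emph{Difference at least three.} Write $j+k=a+b$ with $b-a\in\{0,1\}$. Then
$1\le a\le b\le J-1$, and $a\ge2$ unless $j=0$. Hence
$|q_jq_k|\le C\min(\omega_a,\omega_b)$. From (\ref{u}),
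\begin{equation}\label{conc}
u_ju_k\le\epsilon^2u_au_b\le\tfrac12\epsilon^2(u_a^2+u_b^2).
\end{equation}
So the contribution of each such pair is at most $CJN^2\epsilon\,\eta^{-2}G$ in
modulus. There are at most $J^2$ of them, and their total is at most
$CN^{20}\epsilon\,G\le G/2$ in modulus. This proves (\ref{pos}).

\medskip\noindent\emph{The shell $0\le s\le s_*$: the errors.}
By (\ref{band}) we have $T_j=Z_j+i^ju_je_j$, where
\[
e_j=-K^{3/2}\sum_{|k|\le d}\gamma_{jk}(e^{ks}-1)\,p_{l_j+k},\qquad e_{J-1}=e_J=0 .
\]
Apply ${\cal L}+l^2+l-2$ to (\ref{band}), with $l=l_j$. By (\ref{geg}) the result is
\[
(2l+1)\sum_kk\,\gamma_{jk}\,p_{l+k}
=2\alpha_j'\sin\theta\,\partial_\theta p_l-({\cal L}\alpha_j)\,p_l
-\sum_kk^2\gamma_{jk}\,p_{l+k}.
\]
The first two derivatives of $\alpha_j$ are bounded by $\Pi$, by Markov's
inequality. Therefore (\ref{size}) gives
\[
K^{3/2}\Big|\sum_kk\,\gamma_{jk}\,p_{l+k}\Big|\le\Pi\,(\sin\theta+1/K)\,\omega
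=\Pi\,\omega^{1/3}.
\]
In the shell $|e^{ks}-1|\le\Pi/K$, and $\omega/K\le\omega^{1/3}$. Since $e_j=0$ at
$s=0$, we obtain
\begin{equation}\label{err}
|\partial_se_j|\le\Pi\,\omega^{1/3},\qquad|e_j|\le\Pi\,\omega^{1/3}/K .
\end{equation}
Define $Q\ge0$ by $KQ^2=S+G$. The definitions of $S$ and $G$ show that
$|Z_j|\le2Q$ for $1\le j\le J$ and $u_j\omega^{1/3}\le\Pi Q$ for $1\le j\le J-1$.
With $F=B-B^0$, rel.~(\ref{old}) and (\ref{err}) now give
\begin{gather*}
|B^0|\le\Pi Q,\qquad|B^0_s|\le\Pi KQ,\qquad|F|\le\Pi Q/K,\qquad|F_s|\le\Pi Q,\\
|A|+|A_s|\le\Pi,\qquad|A-Z_0|\le\Pi/K,\qquad\Gamma_A\ge1-\Pi/K .
\end{gather*}
We insert these bounds and (\ref{pos}) in the identity
\[
\Gamma_{A+B}=\Gamma_A+\Gamma^0+\re\Big[\bar BA_s+(\overline{A-Z_0+F})\,B^0_s
+(\overline{A+B})\,F_s\Big].
\]
For sufficiently large $\kappa$ the result is
\begin{equation}\label{shell}
\Gamma_{A+B}\;\ge\;1-\frac\Pi K+\frac K2Q^2-\Pi(Q+Q^2)\;\ge\;\frac{(1+Q)^2}4 .
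\end{equation}
Since $|A_s+B_s|\le\Pi K(1+Q)$, it follows that $|A+B|\ge(1+Q)/(\Pi K)$. On the
other hand $u_j\le\Pi Q$ for $1\le j\le J-1$, and (\ref{conc}) with $(j,k)=(0,J)$
gives $u_J\le\Pi Q^2$. By (\ref{old}) and (\ref{T}),
$\|A+B\|\le\Pi K^{5/2}(1+Q)^2$. Lemma \ref{grad} yields, again for sufficiently
large $\kappa$,
\[
r|\nabla h_{A+B}|\;\ge\;\frac1{\Pi K^{9/2}}\;\ge\;K^{-5}\;\ge\;N^{1-m}.
\]
We fix $\kappa$ at this point. After the factor $N^m$ is restored, this is (ii) in
the shell.

\medskip\noindent\emph{The outer region $s\ge s_*$.}
Here $Ks\ge N^4$. For large $N$, rel.~(\ref{u}) gives
\begin{equation}\label{ratio}
e^{Ks/2}\le u_j/u_{j-1}\le e^{Ks}\qquad(1\le j\le J),
\end{equation}
and each factor $\Pi K^{5/2}$ below is at most $e^{Ks/8}$. The last two terms of
$B$ add up to
\[
W=i^{J-1}\big(u_{J-1}q_{J-1}+i\,u_Jq_J\big).
\]
They are perpendicular in the complex plane. Hence $\Gamma_W\ge l_{J-1}|W|^2$ and
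$|W_s|\le l_J|W|$, and Lemma \ref{sign} with $j=J-1$ gives $|W|\ge\eta u_{J-1}/2$.
By (\ref{old}), (\ref{T}) and (\ref{ratio}) the rest satisfies
\[
\|A+B-W\|\le\Pi K^{5/2}e^{ds}u_{J-2}\le e^{-Ks/4}u_{J-1}\le|W|/100 .
\]
With $\mu=\eta u_{J-1}/4$, which does not depend on $\theta$, we conclude that
\begin{equation}\label{out}
\Gamma_{A+B}\ge|A+B|^2,\qquad\mu\le|A+B|\le\|A+B\|\le e^{2Ks}\mu,\qquad
\mu\ge e^{JKs/3}.
\end{equation}
Lemma \ref{grad} gives $r|\nabla h_{A+B}|\ge\mu e^{-2Ks}/8\ge1$, which completes the
proof of (ii).

For (iii) note that $s_*\le1/N$, and put $N'=N\mu^{1/m}$. For large $N$ we have
$J\ge6m$, so $N'\ge Ne^{2Ks}$. This exceeds both $2N$ and the degree bound $JK+d$.
After the factor $N^m$ is restored, rel.~(\ref{out}) says that $A+B$ is
$N'$-regular at $s$.
\end{proof}

We finally iterate the Proposition. By (iii) we are free to begin the next step
either almost immediately or much further out. Short steps raise the lower bound on
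the gradient without limit inside a thin shell. We take a long step only when the
bound is already large enough for the region ahead.

\begin{proof}[Proof of Theorem \ref{harm}]
Consider the increasing function
\[
{\cal M}(s)=e^s\Big(2+\max_{|\mathbf x|\le e^s}|M(\mathbf x)|\Big).
\]
Take $s_0=0$, $N_0=\max(N_*,{\cal M}(1))$ and $A_0=N_0^me^s$. Then $h_{A_0}=N_0^mx$,
and $A_0$ is $N_0$-regular at $s_0$. Suppose that $A_k$ is $N_k$-regular at $s_k$
and that
\begin{equation}\label{inv}
N_k\ge{\cal M}(s_k+2/N_k),
\end{equation}
as is the case for $k=0$. Let $B_k$ be given by the Proposition, and put
\[
A_{k+1}=A_k+B_k,\qquad
s_{k+1}=\begin{cases}s_k+1&\mbox{if }N_k\ge{\cal M}(s_k+2),\\
s_k+1/N_k&\mbox{otherwise.}\end{cases}
\]
By (iii), $A_{k+1}$ is $N_{k+1}$-regular at $s_{k+1}$ for some $N_{k+1}\ge2N_k$. In
both cases $N_k\ge{\cal M}(s_{k+1}+2/N_{k+1})$. Thus (\ref{inv}) holds for $k+1$,
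and moreover $N_k\ge{\cal M}(s_{k+1})$.

We have $s_k\to\infty$. Indeed $N_k\to\infty$, so if the $s_k$ were bounded the
first case would occur for all large $k$, which is absurd. By (i),
$|\nabla h_{B_k}|\le1/N_k\le2^{-k-1}$ on the ball $r\le e^{s_k}$, and
$h_{B_k}(0)=0$. Hence
\[
h=h_{A_0}+\sum_{k\ge0}h_{B_k}
\]
converges locally uniformly, together with its gradient, to an entire harmonic
function. For $r\le1$ we have $|\nabla h|\ge N_0^m-1>M$. For
$e^{s_k}\le r\le e^{s_{k+1}}$, property (ii) gives
\[
|\nabla h|\;\ge\;|\nabla h_{A_{k+1}}|-1\;\ge\;N_k\,e^{-s_{k+1}}-1\;>\;M .
\]
This proves Theorem \ref{harm}, and with it Theorem \ref{main}.
\end{proof}

\section{Conclusions-Open Problems}

We have shown that the description by three intersecting surfaces, found in
\cite{AF,Ax} for the Lorenz and R\"ossler attractors, applies to every smooth flow
in $\R^3$ on its entire phase space. This settles, for Euclidean three-space, the
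global existence question left open in \cite{KMS2}. Neither chaos nor fixed points
nor rapid growth obstruct the decomposition. What may fail is the Helmholtz
prescription that $D$ should decay at infinity.

It follows that the mere existence of the surfaces says nothing about an
attractor. In our construction all non-dissipative orbits escape to infinity, even
for the Lorenz system. The resemblance between the non-dissipative orbits of
\cite{AF,Ax} and the Lorenz butterfly is therefore a property of the particular
dissipation function chosen there.

Several questions remain. We do not know which polynomial flows admit polynomial
Hamiltonians, the natural starting point for the matrix quantization of \cite{AF}.
Nor do we know which flows admit a decomposition whose non-dissipative orbits are
all bounded. Finally, we have not treated curved phase spaces, or flows in $\R^n$
with $n-1$ Hamiltonians for $n>3$.

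\end{document}
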